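# The complexity of linear solvability of sum-networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Cai, Yuen and Feng characterized the solvable three-source sum-networks under a hypothesis called terminal-separability. We remove this hypothesis. We give a criterion for all networks with three sources and $n$ terminals, and a randomized algorithm using $O(3^n n^2|E|)$ operations. The problem is NP-complete, and exponential dependence on $n$ is necessary under the randomized exponential time hypothesis. We also show that, for any fixed numbers of sources and terminals, linear solvability is decidable in deterministic polynomial time with no restriction on the field size. This last result also covers multiple unicast.

## 1. Introduction

A $k$s/$n$t sum-network is a directed acyclic graph with unit-capacity edges, $k$ sources and $n$ terminals. Each source holds one symbol of a field, and every terminal demands the sum of these symbols. As in [1], all codes are scalar linear, and *solvable* means solvable over some finite field. The edge set $E$ includes an imaginary edge into each source and out of each terminal.

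### Previous results

- If $\min(k,n)\le2$, the network is solvable exactly when every source reaches every terminal (Ramamoorthy [3]).
- Shenvi and Dey [4] characterized the case $k=n=3$.
- Song, Cai, Yuen and Feng [1] gave a polynomial-time criterion for *terminal-separable* 3s/$n$t networks, and an $O(|E|)$ algorithm for $k=n=3$. They announced a characterization for 3s/4t networks without proof. For general 3s/$n$t networks, the later version [2] gives sufficient conditions.
- When both $k$ and $n$ may grow, sum-networks are as hard as general network coding instances (Rai and Dey [5]).
- For multiple unicast, polynomial algorithms are known for two sessions [7], and for a fixed number of sessions over a field of bounded size (Iwama et al. [6]). Field-independent bounds on the amount of coding needed are known for multicast [8] and for two unit-rate multicast sessions [9].

To my knowledge, the complexity was open both for general 3s/$n$t networks and for general fixed $(k,n)$ with unrestricted field size.

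### Circuits

It is convenient to put the unit capacities on vertices. A *circuit* is a directed acyclic graph with $k$ sources $s_i$, which have no parents, and $n$ other distinguished vertices $t_j$, the terminals. Its *size* is its number of vertices plus arcs. We write $u\preceq v$, and call $u$ an *ancestor* of $v$, if there is a path from $u$ to $v$. We allow $u=v$.

A *code* over $F$ assigns vectors $x_v\in F^k$ so that $x_{s_i}=e_i$ and every other $x_v$ lies in the span of its parents' vectors. It *realizes* the $k\times n$ matrix with columns $x_{t_j}$. A *solution* is a code with $x_t=\mathbf 1=(1,\dots,1)$ at every terminal.

A network is equivalent to its line graph, a circuit with $|E|$ vertices. A three-source network is also equivalent to a circuit of size $O(|E|)$. Take one vertex for each edge and three extra vertices for each node $z$. The three extra vertices have the edges entering $z$ as parents, and they are the parents of each edge leaving $z$. Nothing is lost, because the incoming vectors span a space of dimension at most three.

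For a three-source circuit, consider the sets $\{t: v\preceq t\}$ of terminals, where $v$ ranges over the vertices reachable from all three sources. Let $p$ be the number of distinct such sets with at least two elements. The basic region graph of [1] is a circuit, and for it $p$ counts the nonempty classes $\Omega_I$ of [1] with $|I|\ge2$. Thus **terminal-separable means $p=0$**.

### New results

**Theorem 1.** Proposition 7 below characterizes solvability for all three-source circuits. For such a circuit of size $m$ with $n$ terminals, there is a randomized algorithm using
$$O\big(n^2m\cdot\min\{3^n,(2n+1)^p\}\big)$$
operations on $O(\log m)$-bit words and prime-field elements, with the following guarantees. If a solution exists over any field, then with probability at least $1/2$ it outputs one over a prime field of order $O(m^5)$. It never outputs an invalid solution.

In particular, 3s/$n$t networks need only $O(|E|)$ operations for every fixed $n$. For every fixed $p$, the time is polynomial even when $n$ is unbounded. The algorithms of [1], which are deterministic, cover $n=3$ and $p=0$ respectively.

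**Theorem 2.** Solvability of three-source sum-networks is NP-complete, and so is solvability over any fixed finite field. This holds even if every edge reachable from all three sources reaches at most two terminals. Under the randomized exponential time hypothesis, there is no $2^{o(n)}|E|^{O(1)}$ algorithm.

**Theorem 3.** Let $M$ be a $k\times n$ matrix of zeros and ones with no zero column. Put $w=kn$ and $B=(9w^4+3)^{w^3}$.

1. If a network realizes $M$ over a field $F$, it does so over $F$ with fewer than $B$ edges that combine two or more incoming symbols.
2. If it realizes $M$ over some finite field, it does so over one whose order is bounded in terms of $k$ and $n$ alone.
3. Whether it realizes $M$ over some finite field is decidable deterministically in time $f(k,n)|E|^{kn+1}$, with $f$ computable.

The all-ones matrix gives sum-networks, and the identity matrix gives $k$-unicast. So Theorem 3 also removes the bounded-field hypothesis of [6].

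**Corollary 4.** Fix $k_0,n_0\in\mathbb N\cup\{\infty\}$. Solvability of sum-networks with at most $k_0$ sources and at most $n_0$ terminals is in P if $\min(k_0,n_0)\le2$ or if both bounds are finite. It is NP-hard in every other case.

Our closed relations and zones adapt the normal partitions and the classes $\Omega_I$ of [1]. The dynamic program in Section 5 follows the pebbling idea of [10]; compare also [6].

## 2. A criterion for three sources

In Sections 2 and 3 we normalize the circuit as follows. Delete all vertices not reachable from a source; if a terminal is deleted, there is no solution. Replace each vertex with more than two parents by a chain of vertices with two parents each. This preserves solvability, multiplies the size by at most a constant, and does not increase $p$. Every non-source vertex $v$ now has parents $v',v''$, possibly equal.

A *drawing* over $F$ assigns points $P_v=(c_v,y_v)\in F^2$ such that:

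- the sources have distinct abscissae $c_{s_i}$, and their ordinates are $0,0,1$;
- for every other vertex, $P_v=(1-\lambda_v)P_{v'}+\lambda_vP_{v''}$ for some $\lambda_v\in F$.

A vertex is *ready* if its parents' points are distinct and have the same abscissa. It is *lit* if it has a ready ancestor. A drawing is *successful* if all terminals are lit.

The unlit vertices include the sources and are closed under taking ancestors. A lit vertex is reachable from all three sources, since otherwise all its ancestors lie on one nonvertical line.

**Lemma 5.** A successful drawing over $F$ gives a solution over $F$. A solution over $F$ gives a successful drawing over any infinite extension of $F$.

*Proof.* Take a successful drawing. Any three of the four vectors $(c_{s_i},y_{s_i},1)$ and $(0,1,0)$ are independent. So some linear isomorphism sends them to nonzero multiples of $e_1,e_2,e_3,\mathbf1$. Assign $e_i$ to $s_i$, assign $\mathbf1$ to each lit vertex, and assign the image of $(c_v,y_v,1)$ to every other vertex $v$.

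The span condition clearly holds at unlit vertices. A lit vertex either has a lit parent, or is ready with unlit parents. In the latter case its parents' span contains $\mathbf1$. So we have a solution.

Conversely, take a solution and extend the field. In topological order, replace each zero vector by the vector of a parent. This only enlarges spans, so we may assume all vectors are nonzero.

Let $U$ be the set of vertices with no ancestor carrying a multiple of $\mathbf1$. Since the field is infinite, there is a linear form $h$ with $h(\mathbf1)=0$ and $h(x_v)\ne0$ for all $v\in U$. For $v\in U$, let $P_v=x_v/h(x_v)$, a point of the affine plane $h=1$. Choose coordinates in this plane so that $\mathbf1$ is the vertical direction.

The source points are noncollinear and have distinct abscissae. A substitution $y\mapsto\alpha y+\beta c+\gamma$ with $\alpha\neq0$ makes their ordinates $0,0,1$. Each non-source point of $U$ is an affine combination of its parents' points. Complete the drawing by putting $\lambda_v=0$ outside $U$.

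Every terminal has a minimal ancestor $f$ outside $U$. The parents of $f$ lie in $U$, and their span contains $\mathbf1$. Hence $f$ is ready. ∎

Call an equivalence relation $\sim$ on the vertices *closed* if $v'\sim v''$ implies $v\sim v'$. Intersections of closed relations are closed. In any drawing, equality of abscissae is a closed relation.

Suppose $\sim$ is closed and puts the three sources in different classes. Its *generic drawing* is defined over a rational function field over $\mathbb Q$, with one indeterminate for each class. Let $c_v$ be the indeterminate of the class of $v$, and set
$$
\lambda_v=\frac{c_v-c_{v'}}{c_{v''}-c_{v'}}\quad\text{if }v'\not\sim v'',
\qquad \lambda_v=0\quad\text{otherwise.}\tag{1}
$$
These coefficients give $P_v$ the abscissa $c_v$ and determine all ordinates.

**Lemma 6.** Let $P^*$ be a drawing over any field $F$. Let $\sim$ be a closed relation on whose classes the abscissae $c^*$ are constant. If some vertices that are unlit in $P^*$ have equal points in the generic drawing of $\sim$, then they have equal points in $P^*$. The same holds for collinear points.

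*Proof.* The generic coordinates are quotients of integer polynomials by products of differences of distinct indeterminates. For each class $X$, substitute $c_X=c_X^*+\varepsilon d_X$, where $\varepsilon$ and the $d_X$ are new indeterminates over $F$. No denominator becomes zero.

We claim that no $\lambda_v$ has a pole at $\varepsilon=0$. If $c^*_{v'}\ne c^*_{v''}$, its value there is $\lambda_v^*$. Otherwise $c_v^*=c^*_{v'}=c^*_{v''}$, and either $\lambda_v=0$ or $\varepsilon$ cancels in (1). So all points can be evaluated at $\varepsilon=0$.

By induction, each vertex $v$ unlit in $P^*$ evaluates to $P_v^*$. In the first case above, the coefficients agree. In the second, $P^*_{v'}=P^*_{v''}$ because $v$ is not ready, so the coefficient is irrelevant.

Equality and collinearity are integer polynomial identities in the coordinates. They survive the substitution and the evaluation. ∎

**Proposition 7.** A three-source circuit is solvable if and only if one can choose a non-source ancestor $f_t$ of each terminal $t$ such that:

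1. the finest closed relation with $f_t'\sim f_t''$ for all $t$ puts the sources in different classes;
2. in its generic drawing, $P_{f_t'}\ne P_{f_t''}$ for all $t$.

*Proof.* If the circuit is solvable, take a successful drawing $P^*$, and let $f_t$ be a minimal lit ancestor of $t$. It is ready and its parents are unlit. The relation in condition 1 refines equality of $c^*$, which proves condition 1. Lemma 6 gives condition 2.

Conversely, the two conditions make the generic drawing successful. Choose integer values of the indeterminates at which the finitely many relevant nonzero numerators and denominators do not vanish. Reduce modulo a large prime and apply Lemma 5. ∎

## 3. Proof of Theorem 1

We first describe the algorithm using exact generic drawings. In Section 3.4 we replace them by random evaluations.

### 3.1 States and good vertices

A *state* consists of a list of vertex sets $C_1,\dots,C_j$ and a set $A$ of *active* terminals. It determines:

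- the finest closed relation $\sim$ that puts each $C_i$ inside one class, and its generic drawing $P$;
- the set $K$ consisting of the sources and all ancestors of vertices in the $C_i$;
- for each vertex $v$, the set $I(v)=\{t\in A:v\preceq t\}$.

For $v\notin K$, define its *zone*
$$Z(v)=\{u\preceq v: u\notin K,\ I(u)=I(v)\}.$$
Every path from a vertex of $Z(v)$ to $v$ stays in $Z(v)$. This is because $I$ can only shrink along a path, and $K$ is closed under ancestors.

Define an affine subspace $\Phi(v)$ recursively for $v\notin K$. A parent $u$ of $v$ *contributes* $\Phi(u)$ if $u\in Z(v)$, and contributes $\{P_u\}$ otherwise. Let $\Phi(v)$ be the affine hull of the two contributions.

Thus $\Phi(v)$ is the affine hull of the points of those parents of zone vertices that lie outside the zone. It contains the points of all zone vertices and of all their parents.

Call $v\notin K$ *good* if $\Phi(v)$ is a vertical line or the whole plane. Every ready vertex outside $K$ is good. These definitions, and the next lemma, apply to any drawing in place of $P$.

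**Lemma 8.** If every active terminal has a good ancestor, then all active terminals can be made lit by changing coefficients $\lambda_v$ only outside $K$.

*Proof.* First let $g$ be good, with no other good vertex in $Z(g)$. We make $g$ ready by changes inside $Z(g)$. Such changes do not move the parents outside the zone, so they do not alter $\Phi$ on the zone.

Each of the two contributions to $g$ is a point or a nonvertical line. Since $g$ is good, they are two distinct points with the same abscissa, or a line and a point off it, or two distinct lines. In each case we can choose two distinct points with the same abscissa, one from each contribution.

A parent contributing a point is already in the chosen position. Suppose a parent $u$ contributes a line. Walk backwards from $u$ through zone vertices with the same $\Phi$ for as long as possible, ending at $z$. The contributions to $z$ are two distinct fixed points of the line. Choose $\lambda_z$ to put $P_z$ at the chosen position, and copy this point along the path to $u$.

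If both parents contribute lines, the lines differ, so the two paths are disjoint. Hence $g$ becomes ready.

Now consider the inclusion-maximal nonempty sets among the $I(g)$ with $g$ good. For each, choose a $\preceq$-minimal good vertex $g_i$ having that set. The sets $I(g_i)$ cover $A$. For $i\ne j$, no vertex of $Z(g_i)$ is an ancestor of $g_j$, since that would give $I(g_j)\subseteq I(g_i)$. So the $g_i$ can all be made ready independently. ∎

Next, let $g\notin K$ have no good ancestor. Then $\ell=\Phi(g)$ is a point or a nonvertical line. Let $R$ be the smallest set that contains $g$ and obeys this rule: a parent $u$ of a vertex of $R$ belongs to $R$ if $u\notin K$ and both parents of $u$ lie on $\ell$.

Let $C$ be the set of parents of vertices of $R$ that are not themselves in $R$. All points of $R\cup C$ lie on $\ell$. Call the vertices of $C\setminus K$ the *entries* of $g$. Each entry has a parent off $\ell$.

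**Lemma 9.** Every entry $u$ satisfies $I(u)\supsetneq I(g)$. In the generic drawing, $g$ has at most two entries.

*Proof.* The parents of all vertices of $Z(g)$ lie on $\ell$. So an entry is not in $Z(g)$, which proves the first claim.

Take a topological order that lists $K$ first. The relation $\sim$ is obtained from its restriction to $K$ by adding the remaining vertices in order. A vertex joins its parents' class if they are equivalent, and starts a new class otherwise. Indeed, this construction gives a closed relation, and every equivalence it adds is forced.

The parents of an entry $u$ have distinct points, since $P_u\in\ell$ and one parent is off $\ell$. Also, $u$ is not good, so it is not ready. Thus $u'\not\sim u''$. Consequently $c_u$ is an indeterminate that occurs in no earlier point.

Suppose $u_1,u_2,u_3$ are entries, in this order. The points of $u_1$ and $u_2$ have different abscissae, so they span $\ell$. Then $P_{u_3}$ is the intersection of $\ell$ with a different line, namely the line through the parents of $u_3$. So $c_{u_3}$ is a rational function of earlier coordinates, a contradiction. ∎

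### 3.2 The search

Start with the empty list and with all terminals active.

1. If every active terminal has a good ancestor, apply Lemma 8 and end this branch. If the resulting drawing is successful, output the solution given by Lemma 5.
2. Otherwise, let $g$ be the first active terminal with no good ancestor.
3. Compute $R$ and $C$ for $g$, and branch over the following options.
   - **Move.** Replace $g$ by an entry that is reachable from all three sources, and repeat step 3.
   - **Merge.** Append $C$ to the list, remove $I(g)$ from $A$, and return to step 1.

Abandon a branch if its drawing is undefined, if $g\in K$ in step 2, or if there are more than two entries. Every output is a valid solution, because it is checked in step 1.

**Lemma 10.** If the circuit has a solution over some field, then some branch succeeds.

*Proof.* Fix a successful drawing $P^*$, and let $U$ be its set of unlit vertices. We follow a branch on which:

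- every $C_i$ lies in $U$;
- the $P^*$-points of each $C_i$ have one common abscissa but are not all equal;
- the current vertex $g$ is lit in $P^*$.

These conditions imply $K\subseteq U$, and that $\sim$ refines equality of $c^*$. Together with Lemma 9, this shows that the branch is never abandoned. The terminal chosen in step 2 is lit in $P^*$.

At step 3, if some entry is lit in $P^*$, move to it. This is allowed, because lit vertices are reachable from all three sources.

Otherwise $C\subseteq U$, and we merge. To check the conditions, let $f$ be a minimal vertex of $R$ that is lit in $P^*$. Its parents lie in $R\cup C$, so they are unlit. Hence $P^*_{f'}$ and $P^*_{f''}$ are distinct points of a vertical line.

For each $u\in C$, the generic points of $u,f',f''$ all lie on $\ell$. By Lemma 6, $P_u^*$ lies on that vertical line. The $P^*$-points of $C$ are not all equal, since their affine hull contains both $P^*_{f'}$ and $P^*_{f''}$. So the conditions are maintained.

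Moves enlarge $I(g)$ and merges shrink $A$, so the branch ends, and it does so in step 1. Let $Q$ be the drawing produced there. All active terminals are lit in $Q$.

An inactive terminal is a descendant of the vertex $g$ of some earlier merge. Let $R,C$ be the sets of that merge. The drawing $Q$ agrees with the final generic drawing on the final set $K$, which contains $C$. So the $Q$-points of $C$ have one common abscissa, and by Lemma 6 they are not all equal.

All $Q$-points of $R$ have this same abscissa. If no vertex of $R$ were ready in $Q$, each would have the same point as both its parents. Working backwards from $g$, all points of $C$ would then equal $Q_g$, a contradiction. So $g$ is lit in $Q$, and $Q$ is successful. ∎

### 3.3 Running time

Call the moves and the merge that follow one execution of step 2 a *round*. After $j$ moves in a round, $|I(g)|\ge j+1$. The merge deactivates all these terminals. Hence a branch has at most $n$ moves and merges in total.

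Each move lands on a vertex that is reachable from all three sources and reaches at least two terminals. Along one branch, these vertices reach pairwise different sets of terminals. Within a round, this follows from the first claim of Lemma 9. Across rounds, a later vertex reaches a terminal that is still active, whereas all terminals reached by the earlier vertices have been deactivated. So a branch has at most $p$ moves.

Encode each leaf of the search tree by its sequence of choices, padded with merges to length $n$. This encoding is injective, and each move has at most two options. The number of leaves is therefore at most
$$\sum_{j\le p}\binom nj2^j\le\min\{3^n,(2n+1)^p\}.$$

Each search node costs $O(nm)$ operations. The sets $I(v)$, the drawing, the subspaces $\Phi(v)$, the sets $R,C$ and the changes in Lemma 8 all come from graph traversals.

To update $\sim$ after a merge, let $X$ be the union of the classes meeting $C$. While some vertex outside $X$ has both parents in $X$, add its class to $X$. The new relation has $X$ as one class and leaves the other classes unchanged. With a queue this takes $O(m)$ operations.

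Since the tree has depth at most $n$, we obtain the operation count in Theorem 1.

### 3.4 Random evaluation

Choose a uniformly random prime $\pi\in[\kappa m^5,2\kappa m^5]$, where $\kappa$ is a large constant. Sampling it takes time polylogarithmic in $m$, with arbitrarily small constant failure probability. Give each vertex an independent uniform value in $\mathbb F_\pi$. In every state, replace the indeterminate of each class by the value of its lowest-numbered vertex.

The operation count of Section 3.3 holds for every such choice, because branches with more than two entries are abandoned.

The choices along the branch of Lemma 10, and the proof that it succeeds, depend only on which points coincide, which have equal abscissae, and which are collinear. That branch is defined without reference to the random choices and has at most $n+1$ states. It suffices to preserve these three relations in those states.

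Fix one of them, and let $\Delta$ be the product of the denominators in (1). Each $y_v$ is a sum, over at most $2^m$ paths, of products of factors $\lambda_u$ or $1-\lambda_u$. So $\Delta y_v$ is an integer polynomial of degree at most $m$, with coefficients of absolute value $2^{O(m)}$.

The three relations are therefore decided by $O(m^3)$ integer polynomials of degree at most $m+1$ with such coefficients. These include the denominators themselves. Consider a nonzero one.

- A fixed nonzero coefficient has $O(m/\log(\kappa m^5))$ prime divisors in our range. The range contains $\Omega(\kappa m^5/\log(\kappa m^5))$ primes.
- If the polynomial is nonzero modulo $\pi$, it vanishes at the random point with probability at most $(m+1)/\pi$, by the Schwartz–Zippel lemma [11].

So it evaluates to zero with probability $O(1/(\kappa m^4))$. A union bound over the $O((n+1)m^3)=O(m^4)$ polynomials gives failure probability $O(1/\kappa)$. This proves Theorem 1. ∎

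## 4. Proof of Theorem 2

Over a fixed finite field, a code is a certificate of solvability. With the field unrestricted, Theorem 1 supplies a code over a prime field of polynomial order. So both problems are in NP.

We reduce from 3-SAT. Replace every negated literal $\neg z$ by a new variable $\bar z$, and add the clauses $z\vee\bar z$ and $\neg z\vee\neg\bar z$. Each clause is now entirely positive (*type 1*) or entirely negative (*type 2*).

**Construction.** "Add the test $(u,v)$" means adding a new terminal with parents $u,v$.

- For $i=1,2,3$, add a vertex $b_i$ whose parents are the two sources other than $s_i$. Add the test $(s_i,b_i)$.
- For each variable $z$, add a vertex $z$ with parents $s_1,s_2$.
- For each clause of type $i$ with variables $z_1,\dots,z_r$, do the following. Add new vertices $g_1,\dots,g_r$, where $g_j$ has parents $z_j,b_i$. Put $u_0=s_i$ and $u_r=b_3$, and add new vertices $u_1,\dots,u_{r-1}$, each with parents $s_1,s_2$. Add the tests $(u_{j-1},g_j)$ and $(g_j,u_j)$ for $1\le j\le r$.

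We show that, over any field, the circuit has a solution exactly when the formula is satisfiable. Write $x\parallel y$ when $x$ is a nonzero multiple of $y$.

**From a solution to an assignment.** The first three tests force $x_{b_i}\parallel\mathbf1-e_i$.

Suppose $(u,v)$ is a test and neither $x_u\parallel\mathbf1$ nor $x_v\parallel\mathbf1$. Then $x_u,x_v$ are independent, and
$$\langle x_u,\mathbf1\rangle=\langle x_u,x_v\rangle=\langle x_v,\mathbf1\rangle.$$

Consider a clause of type $i$. Every $x_{u_j}$ has third coordinate zero. If no $x_{g_j}\parallel\mathbf1$, the chain of tests gives $\langle e_i,\mathbf1\rangle=\langle e_3,\mathbf1\rangle$, which is false. Hence $\mathbf1\in\langle x_{z_j},\mathbf1-e_i\rangle$ for some $j$.

It follows that $x_{z_j}$ is a nonzero vector of $\langle e_i,\mathbf1\rangle$. Its third coordinate is zero, so $x_{z_j}\parallel e_i$. Declaring $z$ true exactly when $x_z\parallel e_1$ therefore satisfies every clause.

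**From an assignment to a solution.** Put $x_{b_i}=\mathbf1-e_i$. Put $x_z=e_1$ for true variables and $x_z=e_2$ for false ones.

Consider a clause of type $i$. If its $j$th literal is true, then $x_{z_j}=e_i$, and we put $x_{g_j}=\mathbf1$. If that literal is false, the parents of $g_j$ span $\langle e_{3-i},e_3\rangle$, which contains both $\mathbf1-e_i$ and $e_3$.

Let $h$ be the position of a true literal. Put $x_{u_j}=e_i$ for $j<h$, and $x_{u_j}=\mathbf1-e_3$ for $j\ge h$. At false literals, put $x_{g_j}=\mathbf1-e_i$ if $j<h$, and $x_{g_j}=e_3$ if $j>h$. Every test is satisfied.

**Conclusion.** To obtain an equivalent network, replace each vertex $v$ by an edge $v^-v^+$, and each arc $uv$ by an edge $u^+v^-$. The only non-terminal circuit vertices reachable from all three sources are the $g_j$, and each reaches exactly two terminals. This gives the stated restriction on edges.

The number of terminals is linear in the number of clauses. By the sparsification lemma [12], the randomized exponential time hypothesis excludes a 3-SAT algorithm that is subexponential in the number of clauses. The lower bound follows. ∎

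## 5. Proof of Theorem 3

We show that a minimal realization has bounded width. If it had very many branching steps, a long stretch of it could be reprogrammed by Gaussian elimination to use fewer arcs.

### 5.1 Two lemmas

Write $T_{ab}(\lambda)=\mathrm{Id}+\lambda E_{ab}$, for $a\ne b$, and call such a matrix a *transvection*.

**Lemma 11.** Let $\Gamma$ be a loopless digraph on $\{1,\dots,r\}$. Let $Y$ be an $r\times r$ matrix over any field, with $Y_{ab}=0$ unless $\Gamma$ has a path, possibly trivial, from $a$ to $b$. Then $Y$ is a product of at most $9r^4$ matrices, each of which is diagonal or equals $T_{ab}(\lambda)$ for an arc $ab$ of $\Gamma$.

*Proof.* Order the $d$ strong components of $\Gamma$ so that $Y$ is block upper triangular. Let $Y_j$ agree with $Y$ in block column $j$, and with the identity elsewhere. Applying both sides to each basis vector shows that $Y=Y_d\cdots Y_1$.

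Each $Y_j$ equals $D_jU_j$. Here $D_j$ is the identity except for its $j$th diagonal block, which is that of $Y$. The matrix $U_j$ is a product of transvections, one for each nonzero entry above that block.

Row and column additions reduce any $s\times s$ matrix, singular or not, to a diagonal matrix in at most $2s^2$ steps. Indeed, at each stage at most two additions create a pivot, and at most $2(s-1)$ clear its row and column.

So $Y$ is a product of at most $r$ diagonal matrices and at most $2r^2$ transvections $T_{ab}(\lambda)$ in which $b$ is reachable from $a$. For distinct $a,c,b$ we have the standard identity
$$T_{ab}(\lambda)=T_{ac}(\lambda)\,T_{cb}(1)\,T_{ac}(-\lambda)\,T_{cb}(-1).$$
By repeatedly bisecting a shortest path from $a$ to $b$, we write each of these transvections as a product of at most $4^{\lceil\log_2r\rceil}\le4r^2$ transvections on arcs. The total is at most $8r^4+r$. ∎

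**Lemma 12.** Consider a row of $L^h$ units. Let $\varphi$ be an integer-valued function on its nonempty intervals that is nondecreasing under inclusion and takes at most $h$ values. Then some interval splits into $L$ consecutive nonempty intervals, each with the same value of $\varphi$ as the whole.

*Proof.* Suppose not. Split the row into $L$ equal parts and pass to a part with a smaller value. Doing this $h$ times gives $h+1$ different values, a contradiction. ∎

### 5.2 Layers and width

List the vertices of the line graph topologically as $v_1,\dots,v_N$, with the sources first. Here $N=|E|$. Build a layered graph $D$ as follows.

For $0\le i\le N-k$, layer $i$ contains a copy of each of $v_1,\dots,v_{k+i}$. Join each copy to the next copy of the same vertex. Also join the copies in layer $i-1$ of the parents of $v_{k+i}$ to its first copy. Add a last layer of $n$ *outputs*, each joined from the last copy of its terminal. The vertices of layer $0$ are the *inputs*. Every vertex of $D$ has out-degree at most two.

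Given weights on the arcs, the *transfer matrix* has as its $(i,j)$ entry the sum, over all paths from input $i$ to output $j$, of the product of the weights.

The network realizes $M$ over $F$ exactly when $M$ is a transfer matrix of $D$ over $F$. In one direction, give the copying arcs weight one. In the other, assign to each vertex the vector at its first copy. All later copies carry multiples of that vector. Since $M$ has no zero column, the terminal vectors need only a nonzero rescaling.

Choose weights with transfer matrix $M$ and with as few nonzero weights as possible. Let $H$ be the graph formed by the arcs of nonzero weight. By minimality, every arc of $H$ lies on an input–output path in $H$.

**Claim A.** Each layer contains at most $w=kn$ vertices of $H$.

*Proof.* This is clear for the first and last layers. For any other layer, write $M=\sum_vM_v$, where $M_v$ is the contribution of the paths through the vertex $v$ of that layer.

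If there are more than $kn$ terms, there is a linear relation $\sum_v\mu_vM_v=0$ with some $\mu_u=1$. Multiply the weights of the arcs entering each $v$ by $1-\mu_v$. This preserves $M$ and removes an arc, contradicting minimality. ∎

### 5.3 Few steps involve branching

A *step* is the set of arcs between two consecutive layers. Call it *busy* if two of its arcs in $H$ share an endpoint.

**Claim B.** There are fewer than $B$ busy steps.

*Proof.* Put $L=9w^4+3$, so that $B=(L^{w^2})^w$. Suppose there are at least $B$ busy steps. Partition the steps into $B$ consecutive units, each containing a busy step.

*Finding a uniform stretch.* The *flow* of an interval of steps is the maximum number of vertex-disjoint paths in $H$ from its first layer to its last. It lies in $\{1,\dots,w\}$ and cannot increase when the interval is enlarged.

Apply Lemma 12 to the negative of the flow. We obtain an interval $J$ split into $L^{w^2}$ *segments*, such that $J$ and every segment have the same flow $r$. Fix $r$ disjoint paths across $J$, and call them *lanes*.

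A *bridge* from lane $a$ to a different lane $b$ is a path in $H$ that starts on lane $a$, ends on lane $b$, and has no interior vertex on a lane. For a subinterval of $J$, the pairs $ab$ that have a bridge inside it form a digraph on $\{1,\dots,r\}$. This digraph grows with the subinterval, and its number of arcs takes at most $r(r-1)+1\le w^2$ values.

Apply Lemma 12 again, with the segments as units. We obtain consecutive *blocks* $J_1,\dots,J_L$, each with the same bridge digraph $\Gamma$ as their union. Each block contains a busy step. Each has flow $r$, since it contains a segment and lies in $J$.

*Factoring the transfer matrix.* By Menger's theorem, there is a set $X$ of $r$ vertices in $J_1$ that meets every path of $H$ across $J_1$. It has exactly one vertex $X_a$ on each lane $a$. Choose $X'=\{X'_1,\dots,X'_r\}$ in $J_L$ in the same way.

Every input–output path meets both sets. Split it at its first visit to $X$ and at its last visit to $X'$. This gives
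$$M=SYS',$$
where the three matrices sum the weights of the following paths:

- $S$: the *initial paths*, which run from an input to $X$ and meet $X$ only at their end;
- $Y$: all paths from $X$ to $X'$;
- $S'$: the *final paths*, which run from $X'$ to an output and meet $X'$ only at their start.

Cutting a path from $X_a$ to $X'_b$ at its visits to the lanes shows that $b$ is reachable from $a$ in $\Gamma$. So Lemma 11 applies to $Y$. After padding with identity matrices, it writes $Y$ as a product of exactly $L-3$ factors.

*Rebuilding with fewer arcs.* Keep the arcs of all initial and final paths, with their weights. Keep the portion of each lane $a$ from $X_a$ to $X'_a$, and give its arcs weight one.

Implement the $L-3$ factors in the blocks $J_3,\dots,J_{L-1}$, one per block. For a diagonal factor, change one weight on each lane. For $T_{ab}(\lambda)$, keep one bridge from lane $a$ to lane $b$ in that block, with weight $\lambda$ on its first arc and weight one on the rest. Set all other weights to zero. The lane portions and bridges together have transfer matrix $Y$.

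An initial path meets the retained lane portions only at its endpoint. Otherwise it would meet some lane $a$ after $X_a$ without having visited $X$. Following the initial path to that vertex, and then the lane, would cross $J_1$ while avoiding $X$, which is impossible. The symmetric statement holds for final paths.

Moreover, no arc of an initial path leaves $X$, and no arc of a final path enters $X'$. So the three parts compose in series, and the new transfer matrix is $SYS'=M$.

All retained arcs belong to $H$, and only lane arcs remain in $J_2$. Since $J_2$ contained a busy step, at least one arc of $H$ has been removed. This contradicts minimality. ∎

A network edge that combines two or more symbols produces a busy step. This proves part 1 of Theorem 3.

### 5.4 The field bound and the algorithm

A *skeleton* is a layered graph with $k$ labelled inputs, $n$ labelled outputs, at most $B+1$ steps and at most $w$ vertices per layer, in which every non-input vertex has an incoming arc. For given $k,n$ there are finitely many skeletons.

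An *expansion* of a skeleton replaces interior layers by runs of copies joined by identity matchings. It has the same transfer matrices as the skeleton over every field, because the weights on a matching can be absorbed into the preceding step.

Apart from the first and last steps, each non-busy step of $H$ is a perfect matching between the vertices of $H$ in its two layers. By Claims A and B, the graph $H$, together with any unused inputs, is an expansion of a skeleton. We have proved:

> Over any field $F$, the network realizes $M$ if and only if $D$ contains an expansion of a skeleton that has $M$ as a transfer matrix over $F$. The containment must respect layers, inputs and outputs.

For each matrix $M$, and each skeleton that has transfer matrix $M$ over some finite field, fix one such field. There are finitely many such pairs for given $k,n$. This proves part 2.

The list of these skeletons is computable from $M$. The equations saying that the transfer matrix is $M$ generate an ideal in a polynomial ring over $\mathbb Z$. They have a solution in a finite field exactly when this ideal is proper, because every maximal ideal of that ring has finite residue field. Ideal membership in polynomial rings over $\mathbb Z$ is decidable [13].

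It remains to test whether $D$ contains an expansion of a given skeleton. Use states $(i,j,\iota)$, where $\iota$ is an injection from layer $j$ of the skeleton into layer $i$ of $D$. A transition increases $i$ by one and is of one of two kinds:

- it keeps $j$, which must be an interior layer, and advances every image along an arc;
- it increases $j$ by one, and maps every arc of that skeleton step to an arc of $D$.

An expansion exists exactly when the state at the outputs is reachable from the state at the inputs. There are $O(BN^{w+1})$ states. Every new image is an out-neighbour of an old image, so each state has at most $2(2w)^w$ successors. Running this search for each listed skeleton proves part 3. ∎

## 6. Proof of Corollary 4

The polynomial cases follow from [3] and Theorem 3.

For fixed $k\ge3$ and unbounded $n$, take the networks of Theorem 2 and add $k-3$ sources, each joined directly to every terminal. This does not change solvability.

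For fixed $n\ge3$ and unbounded $k$, reverse all edges of these networks and exchange sources with terminals. Reversal transposes the realizable matrices, so it preserves linear solvability of sum-networks [5]. ∎

All results here concern scalar linear codes, as in [1]. We leave open whether Theorem 1 can be derandomized, and whether the exponent of $|E|$ in Theorem 3 can be made independent of $k$ and $n$.

## References

1. W. Song, K. Cai, C. Yuen, R. Feng. On the solvability of 3s/nt sum-network: a region decomposition and weak decentralized code method. arXiv:1502.00762, 2015.
2. W. Song, K. Cai, G. Han, C. Yuen, R. Feng, K. Cai. A region decomposition approach to sum-networks with three sources. Manuscript, hkumath.hku.hk/~ghan/Sum-Network-revised-v9.pdf.
3. A. Ramamoorthy. Communicating the sum of sources over a network. *Proc. ISIT*, 2008.
4. S. Shenvi, B. K. Dey. On the solvability of 3-source 3-terminal sum-networks. arXiv:1001.4137, 2010.
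5. B. K. Rai, B. K. Dey. On network coding for sum-networks. *IEEE Trans. Inf. Theory* 58, 2012.
6. K. Iwama, H. Nishimura, M. Paterson, R. Raymond, S. Yamashita. Polynomial-time construction of linear network coding. *Proc. ICALP*, 2008.
7. C.-C. Wang, N. B. Shroff. Beyond the butterfly: a graph-theoretic characterization of the feasibility of network coding with two simple unicast sessions. *Proc. ISIT*, 2007.
8. M. Langberg, A. Sprintson, J. Bruck. The encoding complexity of network coding. *IEEE Trans. Inf. Theory* 52, 2006.
9. W. Song, K. Cai, R. Feng, C. Yuen. The complexity of network coding with two unit-rate multicast sessions. *IEEE Trans. Inf. Theory* 59, 2013.
10. S. Fortune, J. Hopcroft, J. Wyllie. The directed subgraph homeomorphism problem. *Theoret. Comput. Sci.* 10, 1980.
11. J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. *J. ACM* 27, 1980.
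12. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.
13. M. Aschenbrenner. Ideal membership in polynomial rings over the integers. *J. Amer. Math. Soc.* 17, 2004.
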